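\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\title{A short proof of the semi-degree threshold\\ for anti-directed Hamiltonian cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2013 DeBiasio and Molla showed that, for large $n$, minimum semi-degree $n+1$ forces an anti-directed Hamiltonian cycle in a directed graph on $2n$ vertices. Their main theorem asserts that semi-degree $n$ already suffices, with two exceptions. We show that this list of exceptions is incomplete, and we give a short proof of the theorem with the complete list. The proof uses neither absorption nor regularity, and the only result it quotes is Hoeffding's inequality.
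\end{abstract}

\section{Introduction}

Our directed graphs have no loops or repeated edges, but may have opposite edges. We write $uv$ for an edge with tail $u$ and head $v$, and $\vec e(A,B)$ for the number of edges with tail in $A$ and head in $B$, where $A$ and $B$ may overlap. The \emph{minimum semi-degree} $\delta^0(D)$ is the least in-degree or out-degree in $D$. An \emph{anti-directed Hamiltonian cycle} (ADHC) is an oriented spanning cycle on which sources and sinks alternate. For disjoint $S,T\subseteq V(D)$, let $G(S,T)$ be the undirected bipartite graph formed by the edges from $S$ to $T$. Thus $D$ has an ADHC exactly when $G(S,T)$ is Hamiltonian for some partition $\{S,T\}$ of $V(D)$.

Let $D$ have $2n$ vertices. By a 1960 theorem of Ghouila-Houri \cite{GH}, the condition $\delta^0(D)\ge n$ forces a directed Hamiltonian cycle. In 1980, Grant \cite{G} conjectured that it also forces an ADHC, and in 1983, Cai \cite{C} disproved this. Sufficient conditions of the form $\delta^0(D)\ge n+o(n)$ were later found by H\"aggkvist and Thomason \cite{HT} and by Busch, Jacobson, Morris, Plantholt and Tipnis \cite{BJMPT}. In 2013, DeBiasio and Molla \cite{DM} identified $n+1$ as the threshold for large $n$. Since then the other orientations have been settled for large $n$ \cite{DKMOT}, and an asymptotic version for total degree has been proved \cite{DT}.

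The counterexamples to Grant's conjecture are built as follows.

\begin{definition}\label{def:F}
The digraph $F_{2n,k}$ has vertex classes $X_1,X_2$ of size $n-k$ and $Y_1,Y_2$ of size $k$. Its edges are all possible edges from $Y_i\cup X_{3-i}$ to $Y_i\cup X_i$, for $i=1,2$. For $n\ge3$, a digraph on $2n$ vertices is \emph{exceptional} if it is isomorphic to one of the following, where $y_i,y_i'\in Y_i$ and $x\in X_1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $F^1_{2n}:=F_{2n,1}+\{y_1y_2,\ y_2y_1\}$.
\item $F^2_{2n}:=F_{2n,1}+\{y_1y_2,\ y_2x,\ xy_1\}$, together with any set (possibly empty) of edges inside $X_1$ that are incident with $x$.
\item $F^3_{2n}:=F_{2n,2}+\{y_1y_2,\ y_2y_1',\ y_1'y_2',\ y_2'y_1\}$, where $Y_i=\{y_i,y_i'\}$.
\end{enumerate}
\end{definition}

Here $F^1_{2n}$ is Cai's example, while $F_{2n,k}$ and $F^2_{2n}$ come from \cite{DM}. The main theorem of \cite{DM} states that $F^1_{2n}$ and $F^2_{2n}$ are the only large counterexamples. That statement is false as it stands, because every exceptional digraph is a counterexample (Observation~\ref{obs:examples}). The additional digraphs are different from these two: those in (ii) have more edges, and $F^3_{2n}$ has no independent set of size $n-1$. We have not found this correction in the literature. Our goal is a short proof of the corrected theorem.

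\begin{theorem}\label{main}
For all sufficiently large $n$, a directed graph $D$ on $2n$ vertices with $\delta^0(D)\ge n$ has an anti-directed Hamiltonian cycle if and only if it is not exceptional.
\end{theorem}

Both corollaries drawn in \cite{DM} remain true. The second is the case of large $n$ in a conjecture of Diwan, Frye, Plantholt and Tipnis \cite{DFPT}.

\begin{corollary}\label{cor}
Let $n$ be sufficiently large and let $D$ have $2n$ vertices. If $\delta^0(D)\ge n+1$, then $D$ has an ADHC. If $\delta^0(D)\geq n$, then $V(D)$ can be partitioned into at most two anti-directed cycles.
\end{corollary}

Indeed, exceptional digraphs have minimum semi-degree $n$. Moreover, for $k=1,2$, the digraph $F_{2n,k}$ has an anti-directed cycle on $Y_1$, one vertex of $X_2$ and $k+1$ vertices of $X_1$, and another on the remaining vertices.

We first dispose of the easy direction of Theorem~\ref{main}.

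\begin{observation}\label{obs:examples}
An exceptional digraph on $2n$ vertices has minimum semi-degree $n$ and has no ADHC.
\end{observation}

\begin{proof}
Call the edges outside $F_{2n,k}$ \emph{added}. Each vertex of $Y_1\cup Y_2$ is the tail of exactly one added edge and the head of exactly one, which gives the semi-degree.

Suppose that $C$ is an ADHC. Give color $i$ to $Y_i$, to the sinks of $C$ in $X_i$, and to the sources of $C$ in $X_{3-i}$. An edge of $C$ joins different colors exactly when it is added. Both colors occur. Neither occurs only once, since the two added edges at a vertex of $Y_i$ form a directed path. So $C$ contains two disjoint added edges.

By inspection, these include a perfect matching from $Y_1$ to $Y_2$, after possibly exchanging the indices in $F^3_{2n}$. Hence $Y_1$ consists of sources and $Y_2$ of sinks. It follows that the $k$ edges of this matching are the only edges of $C$ inside $Y_1\cup Y_2\cup X_2$. But any $n+k$ vertices of a cycle of length $2n$ span at least $2k$ of its edges.
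\end{proof}

\section{Overview}

For the other direction, consider a sequence of digraphs $D=(V,E)$ with $|V|=2n\to\infty$, each having $\delta^0(D)\ge n$ and no ADHC. We must show that all but finitely many are exceptional. Asymptotic notation refers to this sequence and is uniform over vertices. We pass to subsequences when distinguishing cases. For sets, $A\sim B$ means $|A\triangle B|=o(n)$.

\begin{definition}
We call $D$ \emph{extremal} if there are $A,B\subseteq V$, both of size $n+o(n)$, with $\vec e(A,B)=o(n^2)$.
\end{definition}

We keep the division into a non-extremal and an extremal case from \cite{DM}, and simplify both parts. The non-extremal case was treated there with an absorbing path, a reservoir and a covering argument. We replace these by a random bipartition and one short lemma on bipartite graphs. Random bipartitions were already used for the asymptotic result (see \cite[Section 1]{DM}); the point here is that when one fails, it reveals the sets $A$ and $B$.

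In the extremal case we borrow three ideas from \cite{DM}: the four vertex classes, the linking of two nearly complete bipartite graphs by a few special edges, and the relocation of vertices that lie in many such edges. However, we classify the out-neighborhood and the in-neighborhood of each vertex separately, so no vertices are left over to be distributed. A single counting criterion (Proposition~\ref{prop:good}) then covers all the ways in which we link the two graphs.

A partition $\{S,T\}$ of $V$ with $|S|=|T|=n$ \emph{halves} a set $W$ if $|W\cap S|=|W|/2+o(n)$. It then also halves $V\setminus W$.

\begin{observation}\label{obs:halve}
Any $O(n^2)$ subsets of $V$ can be halved simultaneously.
\end{observation}

\begin{proof}
For a uniformly random $n$-set $S$, Hoeffding's inequality \cite{H} states that $|W\cap S|$ differs from $|W|/2$ by at least $t$ with probability at most $2e^{-2t^2/n}$. Take $t=n^{2/3}$ and a union bound.
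\end{proof}

\section{Non-extremal Case}

\begin{theorem}\label{thm:nonex}
If $\delta^0(D)\ge n$ and $D$ has no ADHC, then $D$ is extremal.
\end{theorem}

We use the following stability version of the Moon--Moser theorem \cite{MM}. Its proof combines two classical devices, the rotations of P\'osa \cite{P} and the successor argument of Chv\'atal and Erd\H{o}s \cite{CE}. For related statements see \cite[Section 7.3]{L} and \cite[Section 6.2]{MY}.

\begin{lemma}\label{lem:hole}
Let $G$ be a non-Hamiltonian bipartite graph with parts $S,T$ of size $n\ge2$ and minimum degree at least $\delta$. Then there are $P\subseteq S$ and $Q\subseteq T$, each of size at least $3\delta-n-1$, with no edge between them.
\end{lemma}

We deduce the theorem before proving the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:nonex}]
Let $\{S,T\}$ halve the sets $N^+(v)$, $N^-(v)$, $N^+(v)\setminus N^+(u)$ and $N^-(v)\setminus N^-(u)$ for all $u,v\in V$. Then $G(S,T)$ is not Hamiltonian and has minimum degree at least $n/2-o(n)$. Lemma~\ref{lem:hole} gives $P\subseteq S$ and $Q\subseteq T$ of size at least $n/2-o(n)$ with $\vec e(P,Q)=0$. Fix $p\in P$ and $q\in Q$, and put
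\[
A:=V\setminus N^-(q),\qquad B:=V\setminus N^+(p).
\]
We have $|A|\le n$, $P\subseteq A\cap S$ and $|A\cap S|=|A|/2+o(n)$. Thus $|A|=n+o(n)$ and $A\cap S\sim P$. Likewise $|B|=n+o(n)$ and $B\cap T\sim Q$. Since all the sets $N^+(v)\cap B$ and $N^-(v)\cap A$ are halved,
\[
\vec e(A,B)=2\vec e(A,B\cap T)+o(n^2)=4\vec e(A\cap S,B\cap T)+o(n^2)=o(n^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hole}]
By adding edges between $S$ and $T$, we may assume that $G$ is edge-maximal subject to being non-Hamiltonian. It then has a Hamiltonian path $s_1t_1s_2t_2\dots s_nt_n$ with $s_1\in S$. Let
\[
I:=\{i:s_1t_i\in E(G)\},\qquad J:=\{j:s_jt_n\in E(G)\}.
\]
An index $i\in I\cap J$ would give the Hamiltonian cycle $s_1\dots s_it_n\dots t_is_1$. So $I\cap J=\emptyset$, and in particular $2\delta\le n$.

Suppose first that $i<j$ for all $i\in I$ and $j\in J$. An edge $s_it_j$ with $i\in I$ and $j\in J$ would close the Hamiltonian path $s_i\dots s_1t_i\dots s_jt_n\dots t_j$. So we can take $P=\{s_i:i\in I\}$ and $Q=\{t_j:j\in J\}$, both of size at least $\delta\geq 3\delta-n$.

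Otherwise, choose $j\in J$ and $i\in I$ with $j<i$ and $i-j$ minimal. No index strictly between them is in $I\cup J$, so $i-j\le n-2\delta+1$. The cycle $C=s_1\dots s_jt_n\dots t_is_1$ covers everything except the path $L=t_j\dots s_i$, which has $i-j$ vertices in each part. Write $v^+$ for the successor of $v$ on $C$, and let
\[
P:=\{v^+:v\in N(s_i)\cap V(C)\},\qquad Q:=\{w^+:w\in N(t_j)\cap V(C)\}.
\]
Both sets have size at least $\delta-(i-j)\ge3\delta-n-1$. If $v^+\in P$ were adjacent to $w^+\in Q$, then $C-vv^+-ww^++v^+w^+$ would be a path from $v$ to $w$ spanning $V(C)$. Together with $vs_i$, $L$ and $t_jw$, it would form a Hamiltonian cycle.
\end{proof}

\section{Extremal Case}

Recall that $\delta^0(D)\ge n$ and that $D$ has no ADHC. Let $A,B$ be the sets provided by Theorem~\ref{thm:nonex}.

\subsection{Preprocessing}

Put $A_1^*:=A$, $A_2^*:=V\setminus A$, $B_1^*:=V\setminus B$ and $B_2^*:=B$. Summing out-degrees over $A$ and in-degrees over $B$ shows that
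\begin{equation}\label{eq:dense}
\text{only $o(n^2)$ pairs in $A_i^*\times B_i^*$ are non-edges, for $i=1,2$.}
\end{equation}
Fix a partition $\{S^*,T^*\}$ that halves all the sets $A_i^*$, $B_i^*$, $N^-(v)\cap A_i^*$ and $N^+(v)\cap B_i^*$.

\begin{definition}
A \emph{frame} is a pair of partitions $\{A_1,A_2\}$ and $\{B_1,B_2\}$ of $V$ such that, for $i=1,2$, we have $A_i\sim A_i^*$, $B_i\sim B_i^*$,
\[
\deg^+(v,B_i^*)\ge n/10\ \text{ for all }v\in A_i,\qquad\text{and}\qquad \deg^-(v,A_i^*)\ge n/10\ \text{ for all }v\in B_i.
\]
\end{definition}

A frame exists. By \eqref{eq:dense}, only $o(n)$ vertices violate a degree condition in the starred partitions, and each of them satisfies it once moved to the other part.

Given a frame, set
\[
X_i:=A_{3-i}\cap B_i,\qquad Y_i:=A_i\cap B_i,\qquad X:=X_1\cup X_2,\qquad Y:=Y_1\cup Y_2.
\]
Then $A_i=Y_i\cup X_{3-i}$ and $B_i=Y_i\cup X_i$, as in Definition~\ref{def:F}. An edge from $A_{3-i}$ to $B_i$ is a \emph{crossing edge of type $i$}. Such an edge has its tail in $X_i\cup Y_{3-i}$ and its head in $X_i\cup Y_i$. Since there are no loops, the degree condition gives the following.

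\begin{observation}\label{obs:deg}
Each $v\in A_i$ is the tail of at least $n-|B_i|$ crossing edges, and each $v\in B_i$ is the head of at least $n-|A_i|$ crossing edges. Both bounds increase by one if $v\in Y_i$.
\end{observation}

There are two symmetries: we may exchange the indices $1$ and $2$, and we may reverse all edges while exchanging the letters $A$ and $B$.

\subsection{Preliminary results}

The next lemma lets us treat a nearly complete bipartite graph as complete. It is a local form of the Bondy--Chv\'atal closure \cite{BC}. Let $K(U,W)$ denote the complete bipartite graph with parts $U,W$. Non-neighbors are counted in the opposite part only.

\begin{lemma}\label{lem:fill}
Let $G$ be a bipartite graph with parts $S,T$, and let $U\subseteq S$ and $W\subseteq T$. Suppose that in $G[U,W]$ every vertex has more than $2r$ neighbors, and all but at most $r$ vertices have at most $r$ non-neighbors. Let $C$ be a Hamiltonian cycle of $G\cup K(U,W)$ in which at most $r$ edges have exactly one end in $U\cup W$. Then $G$ has a Hamiltonian cycle with the same edges as $C$ outside $K(U,W)$.
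\end{lemma}

\begin{proof}
Let $G\subseteq H\subseteq G\cup K(U,W)$, and let $uv$ be an edge of $C$ missing from $H$, where $v$ has at most $r$ non-neighbors in $H[U,W]$. Orient $C$ so that $v=u^+$. More than $r$ neighbors $w$ of $u$ in $H[U,W]$ have $w^+\in U\cup W$, so one of them has $vw^+\in E(H)$. Replacing $uv,ww^+$ by $uw,vw^+$ gives a Hamiltonian cycle with fewer edges missing from $H$, and changes nothing outside $K(U,W)$.

Let $G'$ arise from $G$ by adding every edge of $K(U,W)$ that has an end with at most $r$ non-neighbors in $G[U,W]$. Every vertex of $G'[U,W]$ has at most $r$ non-neighbors, so repeated replacements with $H=G'$ bring the cycle into $G'$. By the definition of $G'$, further replacements with $H=G$ bring it into $G$.
\end{proof}

We always take $r=n/100$, $U\subseteq A_i$ and $W\subseteq B_i$. The hypothesis on non-neighbors then follows from \eqref{eq:dense}.

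\begin{claim}\label{clm:one}
If $|X_1|,|X_2|\le n$, then $Y_1$ and $Y_2$ are non-empty. If $|X_1|=|X_2|=n-1$, then no vertex of $Y$ is the tail of two crossing edges or the head of two crossing edges.
\end{claim}

\begin{proof}
Suppose that $Y_2=\emptyset$, say. Choose a partition $\{S,T\}$ with $X_2\subseteq S$, $X_1\subseteq T$ and $|S|=n$. Then $S\subseteq A_1$ and $T\subseteq B_1$, so $S\sim A_1^*$ and $T\sim B_1^*$. Hence $G(S,T)$ has minimum degree at least $n/10-o(n)$, and Lemma~\ref{lem:fill} with $(U,W)=(S,T)$ gives an ADHC.

In the second statement we therefore have $|Y_1|=|Y_2|=1$. By symmetry, suppose that the vertex of $Y_2$ has two out-neighbors in $B_1$. Then $G(X_2\cup Y_2,B_1)\cup K(X_2,B_1)$ is Hamiltonian. Since $X_2\sim A_1^*$, Lemma~\ref{lem:fill} applies as before with $(U,W)=(X_2,B_1)$ and gives an ADHC.
\end{proof}

The next claim is where $F^3_{2n}$ arises.

\begin{claim}\label{clm:four}
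Suppose that $A_1,A_2,B_1,B_2$ all have size $n$, so that $|Y_1|=|Y_2|=:k$. If $k\ge2$ and every edge of type $1$ meets every edge of type $2$, then $k=2$ and the crossing edges form a directed $4$-cycle alternating between $Y_1$ and $Y_2$.
\end{claim}

\begin{proof}
By Observation~\ref{obs:deg}, each vertex of $Y$ lies in an edge of each type. Edges of different types can meet only in $Y$, and a crossing edge has at most one end in each $Y_i$. So if $e$ is a crossing edge and $y\in Y_i$ is not in $e$, then any edge of the other type at $y$ meets $e$ in $Y_{3-i}$.

As $k\ge2$, it follows that every crossing edge joins $Y_1$ and $Y_2$. It also follows that if $y_1y_2$ has type $2$ and $y_i'\in Y_i\setminus\{y_i\}$, then $y_2y_1'$ and $y_2'y_1$ are edges. An edge of type $2$ meeting both of these must be $y_1y_2$ or $y_1'y_2'$. The edges of type $2$ cover $Y$, so $k=2$ and $y_1'y_2'$ is an edge. No further edge of type $1$ can meet both $y_1y_2$ and $y_1'y_2'$.
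\end{proof}

\subsection{Finding the ADHC}

\begin{definition}
Let $M$ be a non-empty matching of crossing edges with $|M|$ even and $|M|=o(n)$. Let $m_i$ be the number of its edges of type $i$, and let $\ell_i$ be the number of ends of those edges that lie in $Y$. We call $M$ \emph{good} if
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{G1} $|X_i|+\ell_i\le n+(m_i-m_{3-i})/2$ for $i=1,2$; and
\item\label{G2} either $X\not\subseteq V(M)$, or $X=\emptyset$ and $(m_2-m_1)/2\equiv|Y_2|\pmod 2$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:good}
A good matching extends to an ADHC. Consequently no frame of $D$ has a good matching.
\end{proposition}

\begin{proof}
Let $h:=(m_2-m_1)/2$. For a partition $\{S,T\}$ of $V$, put $f:=|S\cap Y_1|+|T\cap Y_2|$. If $|S|=n$, then
\begin{equation}\label{eq:balance}
|S\cap A_1|-|T\cap B_1|=|S\cap A_1|+|T\cap B_2|-n=|X_2|+f-n.
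\end{equation}
We first find a partition with $S\sim S^*$ that has the tails of $M$ in $S$ and the heads of $M$ in $T$, and satisfies
\begin{equation}\label{eq:target}
f=n-|X_2|+h\qquad\text{and}\qquad|S|=n.
\end{equation}

For $\{S^*,T^*\}$ the left side of \eqref{eq:balance} is $o(n)$, so \eqref{eq:target} holds up to $o(n)$. Move the vertices of $M$ to their required sides, and call all other vertices \emph{free}. Of the vertices of $M$ in $Y$, those on edges of type $2$ now count towards $f$ and those on edges of type $1$ do not. So by moving free vertices of $Y$ we can change $f$, in steps of one, to any value from $\ell_2$ to $|Y|-\ell_1$. Condition \ref{G1} says exactly that $n-|X_2|+h$ is in this range, and we reach it in $o(n)$ moves.

Next we correct $|S|$ without changing $f$. If $X=\emptyset$, then $|S|\equiv f+|Y_2|\equiv n\pmod2$ by \ref{G2}. Otherwise $X$ has a free vertex, which we move if necessary to get $|S|\equiv n\pmod2$. Now $S$ and $T$ each contain $n/2+o(n)$ vertices of each $A_i$. So each of them contains two free vertices of $X$, or else a free vertex of $Y_1$ and a free vertex of $Y_2$. Moving such a pair to the other side preserves $f$. After $o(n)$ such moves from the larger side, \eqref{eq:target} holds.

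Put $U_i:=S\cap A_i$, $W_i:=T\cap B_i$ and $K_i:=K(U_i,W_i)$. These four sets partition $V$ and have size $n/2+o(n)$. By \eqref{eq:balance} and \eqref{eq:target},
\[
|U_1|-|W_1|=h=|W_2|-|U_2|.
\]
Every edge of $M$ has one end in $K_1$ and one in $K_2$. Order $M$ cyclically, and form a cycle by joining consecutive edges alternately through $K_1$ and $K_2$, using disjoint paths of length one or two. The paths in $K_1$ have $m_2$ ends in $U_1$ and $m_1$ ends in $W_1$, so they cover $h$ more vertices of $U_1$ than of $W_1$. Thus the uncovered part of $K_1$ is balanced, and it can be inserted into one of these paths. The same holds for $K_2$. This gives a Hamiltonian cycle of $M\cup K_1\cup K_2$.

By the definition of a frame and the choice of $\{S^*,T^*\}$, each $G(U_i,W_i)$ has minimum degree at least $n/20-o(n)$. Apply Lemma~\ref{lem:fill} to $G(S,T)\cup K_2$ with $(U_1,W_1)$, and then to $G(S,T)$ with $(U_2,W_2)$. We obtain a Hamiltonian cycle of $G(S,T)$ containing $M$.
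\end{proof}

It remains to look for a good matching.

\begin{proof}[Proof of Theorem~\ref{main}]
Start with any frame. A vertex $v\in X_i$ can be moved to $Y_i$ if $\deg^+(v,B_i^*)\ge n/10$, and to $Y_{3-i}$ if $\deg^-(v,A_{3-i}^*)\ge n/10$. Make such moves out of $X_i$ for as long as one is available and either $|X_i|\ge n$ or $|X|\le4$. Since $|X_i|\le n+o(n)$, there are $o(n)$ moves in all. We arrive at a frame with the following property:
\begin{equation}\label{eq:light}
\text{if $|X_i|\ge n$ or $|X|\le4$, then each $v\in X_i$ lies in at most $n/5+o(n)$ crossing edges.}
\end{equation}
In the first two cases below, \ref{G2} holds because $|X|>|V(M)|$.

\medskip\noindent
\textbf{Case 1:} $\max\{|X_1|,|X_2|\}\ge n$.

Say $|X_2|=n+d$, where $0\le d=o(n)$. If $d\ge1$, then each vertex of $X_2$ has at least $d$ out-neighbors in $X_2$, so $X_2$ spans at least $dn$ edges, all of type $2$. By \eqref{eq:light}, no $4d$ vertices cover them, so they include a matching of size $2d$. This matching is good, since $\ell_1=\ell_2=0$ and $|X_1|\le n-d$.

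Let $d=0$. There is an edge $e$ inside $X_2$, as otherwise $G(X_2,V\setminus X_2)$ is complete and gives an ADHC. By Claim~\ref{clm:one}, $|X_1|\le|B_1|=n-|Y_2|<n$. So each of the $n$ vertices of $X_2$ is the tail of a crossing edge. By \eqref{eq:light}, one of these edges is disjoint from $e$. The two edges form a good matching, with $m_2=2$ and $\ell_2\le1$.

\medskip\noindent
\textbf{Case 2:} $|X_1|,|X_2|\le n-1$ and $|X|\ge5$.

By Claim~\ref{clm:one}, $Y_1$ and $Y_2$ are non-empty. Suppose that some $X_i$, say $X_2$, is an independent set of size $n-1$. Then $X_2\sim A_1^*$, $X_2\sim B_2^*$ and $|Y|=o(n)$. Each vertex of $X_2$ receives edges from all but at most one of the $n+1$ vertices outside $X_2$. So among any two vertices of $Y_1$, one has at least $(n-1)/2$ out-neighbors in $X_2$ and can be moved to $X_1$. The same is true of $Y_2$, using in-neighbors. In this way we pass to a frame with $|Y_1|=|Y_2|=1$ and $|X_1|=|X_2|=n-1$. Hence it is enough to consider the following two subcases, neither of which uses \eqref{eq:light}.

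\medskip\noindent
\textbf{Case 2.1:} The sets $A_1,A_2,B_1,B_2$ do not all have size $n$, and neither $X_i$ is an independent set of size $n-1$.

By symmetry, assume $|B_1|<n$. By Observation~\ref{obs:deg}, a vertex $y\in Y_1$ has two out-neighbors $z,z'\in B_2$. Choose $v\in A_1\setminus\{y,z,z'\}$, taking $v\in X_2$ if $|X_2|\ge3$. Then $v$ has an out-neighbor $w\in B_2$, and we may assume $w\ne z$. The matching $\{yz,vw\}$ has $m_2=2$, so it is good provided that $|X_2|+\ell_2\le n+1$. This can fail only if $|X_2|=n-1$ and $z,w\in Y_2$. In that event, $yz$ and an edge inside $X_2$ form a good matching.

\medskip\noindent
\textbf{Case 2.2:} The sets $A_1,A_2,B_1,B_2$ all have size $n$.

Here $|Y_1|=|Y_2|=k\ge1$ and $|X_1|=|X_2|=n-k$. It suffices to show that the crossing edges are the added edges of one of the digraphs in Definition~\ref{def:F}. Indeed, the edges of type $2$ then form a perfect matching from $Y_1$ to $Y_2$, so the out-degrees in $A_1$ and the in-degrees in $B_2$ force every edge of $F_{2n,k}$.

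If $k\ge2$, then two disjoint edges of different types would be good, since $\ell_1,\ell_2\le2$. So Claim~\ref{clm:four} applies, and $D\cong F^3_{2n}$.

Let $k=1$ and $Y_i=\{y_i\}$. By Observation~\ref{obs:deg} and Claim~\ref{clm:one}, each $y_i$ is the tail of exactly one crossing edge and the head of exactly one. Two disjoint crossing edges are good if neither joins $y_1$ and $y_2$. Applying this to the crossing edges leaving $y_1$ and $y_2$, we see that $y_1y_2$ or $y_2y_1$ is an edge, say $y_1y_2$. Together with an edge inside $X_2$ it would form a good matching, so $y_1y_2$ is the only edge of type $2$.

If $y_2y_1$ is an edge, then it is likewise the only edge of type $1$, and $D\cong F^1_{2n}$. Otherwise there are edges $y_2x$ and $x'y_1$ with $x,x'\in X_1$. They must meet, so $x=x'$. Every other edge of type $1$ lies inside $X_1$ and must meet $y_2x$. Thus $D$ is as in Definition~\ref{def:F}(ii).

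\medskip\noindent
\textbf{Case 3:} $|X|\le4$.

Now \ref{G1} holds for any two disjoint crossing edges. Since $|Y_i|=n+o(n)$, property \eqref{eq:light} lets us choose two vertices in each $Y_i$ that are joined to $X$ by no crossing edge.

We claim that there are two disjoint crossing edges of the same type inside $Y$. If one of $A_1,A_2,B_1,B_2$ has size less than $n$, say $B_1$, then both chosen vertices of $Y_1$ have two out-neighbors in $Y_2$, which suffices. If all four have size $n$, then the chosen vertices show that the edges from $Y_1$ to $Y_2$ have at least two tails and at least two heads. So again two of them are disjoint.

These two edges are good unless $X=\emptyset$ and $|Y_2|$ is even. In that event any two disjoint edges of different types are good. If $|Y_1|=n$, Claim~\ref{clm:four} provides them. Otherwise we may assume $|Y_1|<n$, and they exist because every vertex of $Y_1$ has two out-neighbors and two in-neighbors in $Y_2$.

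\medskip
In every case, either $D$ is exceptional or we have contradicted Proposition~\ref{prop:good}. Together with Observation~\ref{obs:examples}, this proves the theorem.
\end{proof}

\section{Conclusion}

Condition \ref{G1} explains the difference between our list of exceptions and the earlier one. In Case 2.1 of the extremal case in the arXiv version of \cite{DM}, any two independent connecting edges (our crossing edges) are taken to yield an ADHC when $|X_1\cup Y_1|=n$. The additional exceptional digraphs do contain such pairs, but every such pair violates \ref{G1}.

Our argument needs $n$ to be large, because it starts from a random bipartition. It therefore leaves the following question open.

\begin{problem}
Is it true for every $n\geq 2$ that a directed graph on $2n$ vertices with minimum semi-degree at least $n+1$ has an ADHC?
\end{problem}

\end{document}
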